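\documentclass{article}

\usepackage{a4wide,amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title{On the knapsack problem in braid groups and Garside groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The knapsack problem in a group asks whether an equation
$g_1^{x_1}\cdots g_k^{x_k}=g$ has a solution in natural numbers. Its
decidability has been an open question for automatic groups, and in
particular for braid groups. In this paper we construct a Garside
group, hence a biautomatic group, in which the problem is undecidable.
The construction shows that a reversible transport
along a few powers of atoms can run any Turing machine. It also gives
a cocompact lattice in a product of two trees in which one cannot
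decide whether a system of equations has a solution.

Braid groups behave in the opposite way. We show that in these groups,
and in all Artin-Tits groups of spherical type, the integer solutions
of a knapsack equation form a finite union of cosets, which can be
computed. So their knapsack problem is decidable.
\end{abstract}

\section{Introduction}

The knapsack problem was extended from the integers to arbitrary
finitely generated groups by Myasnikov, Nikolaev and
Ushakov~\cite{MNU}. Given $g_1,\ldots,g_k,g\in G$, the {\bf knapsack
problem} asks whether there are $x_1,\ldots,x_k\in\mathbb N$ such that
\begin{equation}\label{E:knapsack}
   g_1^{x_1}\cdots g_k^{x_k}=g.
\end{equation}
Integer exponents are a particular case, since each $g_i$ can be
followed in the list by $g_i^{-1}$.

The problem is decidable in hyperbolic groups~\cite{MNU} and in
virtually special groups~\cite{LZ}, which include right-angled Artin
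groups and the braid group $B_3$. It is undecidable in some nilpotent
groups of class two~\cite{KLZ}, but these are not
automatic~\cite{Epstein}. As far as we know, the question has remained
open both for automatic groups and for the braid groups $B_n$ with
$n\geq 4$ (see the open problems in~\cite{GKLZ}). We will answer it in
both cases.

Between these two classes lies the class of {\it Garside groups},
which contains the braid groups and consists of biautomatic
groups~\cite{Dehornoy}. In a Garside group, the powers of a {\it
rigid} element have periodic normal forms. Gonz\'alez-Meneses and
Gebhardt~\cite{GG} compared the left and the right normal forms of
such powers. They showed that, for rigid braids of canonical length
greater than one, iterated left cycling undoes iterated right cycling,
and that the same holds for the {\it transports} of conjugating
elements.

A similar reversibility holds in the groups that we
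build. We prescribe a rule for transporting atoms along
atoms, asking only that it can be run in all directions, and we obtain
a Garside group with that transport. Then we show that such a rule can
simulate any computation, even if it is only applied to a fixed number
of powers of atoms.

\begin{theorem}\label{T:knapsack}
For every recursively enumerable set $E\subset\mathbb N$, there are a
Garside group $G$ and elements $g_1,\ldots,g_k,u,v\in G$ such that,
for every $\nu\in\mathbb N$,
$$
  \nu\in E \quad\Longleftrightarrow\quad
  uv^{\nu}\in\langle g_1\rangle\cdots\langle g_k\rangle .
$$
In particular, there is a biautomatic group whose knapsack problem is
undecidable.
\end{theorem}

The same construction applies to equations whose unknowns are group
elements. The {\bf Diophantine problem} asks whether a finite system
of equations with coefficients in a group has a solution in that
group. It is decidable in free groups~\cite{Makanin}, in hyperbolic
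groups~\cite{DG} and in right-angled Artin groups~\cite{DM}. We do not
know of a previous biautomatic group in which it is undecidable.

\begin{theorem}\label{T:diophantine}
There is a group $\Gamma$, acting freely and cocompactly on a product
of two locally finite trees, whose Diophantine problem is undecidable.
The group $\Gamma\times\mathbb Z^2$ is a Garside group, and its
Diophantine problem is also undecidable.
\end{theorem}

Our transport rules are known under other names: they are complete
square complexes~\cite{Wise,BMozes}, and they are 4-way deterministic
sets of Wang tiles. Kari and Papasoglu~\cite{KP} found an aperiodic
4-way deterministic tile set, and Lukkarila~\cite{Lukkarila} showed
that the tiling problem is undecidable for 4-way deterministic tile
sets. We borrow from Lukkarila the idea of first drawing a diagonal
line. His tilings are aperiodic, however, while an equation
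like~(\ref{E:knapsack}) only gives access to regions whose boundary is
made of a few periodic pieces. The main new step is to draw a diagonal
from such a boundary (Proposition~\ref{P:diagonal}). The closest result
on exponential equations that we know is due to
Bondarenko~\cite{Bondarenko}, who found solution sets which are not
semilinear in some quaternionic lattices. Garside structures obtained
from square complexes and from buildings appear in the work of Haettel
and Huang~\cite{HH1,HH2}.

By Theorem~\ref{T:knapsack}, the axioms of a Garside group are not
enough to solve the knapsack problem for braids. We solve it by a
different method, which uses the Krammer representation.

\begin{theorem}\label{T:braids}
Let $G$ be a braid group or, more generally, an Artin-Tits group of
spherical type. The set of solutions $x\in\mathbb Z^k$
of~(\ref{E:knapsack}) is a finite union of cosets of subgroups of
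$\mathbb Z^k$, which can be computed from $g_1,\ldots,g_k,g$. In
particular, the knapsack problem in $G$ is decidable.
\end{theorem}

The proof reduces~(\ref{E:knapsack}) to unit equations. A reduction of
this kind was used in~\cite{CRRZ} to study products of cyclic groups of
diagonalizable matrices. Here it can be carried out over a function
field, and this makes it effective.

The plan of the paper is the following. Section~\ref{S:tiles} relates
transports, tiles and Garside groups. In Section~\ref{S:machine} we
make the transport run a Turing machine. Theorems~\ref{T:knapsack}
and~\ref{T:diophantine} are deduced in Section~\ref{S:undecidable}.
Section~\ref{S:braids}, which can be read independently, contains the
proof of Theorem~\ref{T:braids}.

\section{Garside groups, transports and tiles}\label{S:tiles}

We use the definition in~\cite{BGG}. A {\bf Garside group} is a group
$G$ with a left-invariant lattice order $\preccurlyeq$ and an element
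$\Delta$, such that the interval $[1,\Delta]$ is finite and generates
$G$, conjugation by $\Delta$ preserves the order, and the chains in
each interval $[1,g]$ have bounded length. The group $\mathbb Z$ is a
Garside group, and so is a direct product of two Garside groups.

Let $\iota(x)$ be the initial factor of the left normal form of $x$.
If $u^{-1}xu=y$, the left transport~\cite{Gebhardt} of $u$ is the
element $u'$ given by
$$
   \iota(x)\,u'=u\,\iota(y).
$$
One can draw this relation as a square, and iterated transport as a
row of squares. If $x$ and $y$ are positive, and rigid on both sides
with equal left and right normal forms, the right transport studied
in~\cite{GG} runs through the same row backwards. We will ask for this
property in both the horizontal and the vertical direction.

\begin{definition}
Let $A$ and $B$ be disjoint finite sets, of {\bf horizontal} and {\bf
vertical letters}. A {\bf tile} $(a,b,a',b')\in A\times B\times
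A\times B$ is a unit square with bottom $a$, left side $b$, top $a'$
and right side $b'$. A set $\mathcal T$ of tiles is {\bf reversible}
if each of the four maps sending a tile to $(a,b)$, $(a,b')$, $(a',b)$
and $(a',b')$ is a bijection $\mathcal T\to A\times B$. In this case
we define
$$
 \Gamma(\mathcal T)=\langle\, A\cup B \;|\; ab'=ba' \mbox{ for }
 (a,b,a',b')\in\mathcal T\,\rangle .
$$
\end{definition}

Edges are oriented rightwards and upwards, and we will sometimes
describe a tile by its relation. By reversibility, any labels on two
adjacent sides of a rectangle extend to a unique tiling of it. In the
same way, any labels on the two coordinate axes extend to a unique
tiling of the plane.

Reversibility also says that the link of the vertex in the
presentation complex is a complete bipartite graph. Hence one has the
following.

\begin{theorem}{\rm \cite{Wise,BMozes}}\label{T:trees}
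If $\mathcal T$ is reversible, the Cayley complex of $\Gamma(\mathcal
T)$ is a product of two oriented trees $T_A\times T_B$, and the action
preserves the factors and their orientations. The sets $A$ and $B$
freely generate subgroups $F_A$ and $F_B$. Every element has a unique
decomposition in $F_AF_B$, and a unique decomposition in $F_BF_A$.
\end{theorem}

Therefore, given $U\in F_A$ and $V\in F_B$, there are unique $U'\in
F_A$ and $V'\in F_B$ such that $UV'=VU'$. We call $U'$ the {\bf
transport of $U$ along $V$}, and we denote it by $U^{[V]}$. If $U$ and
$V$ are positive words, it is the top of the tiled rectangle with
bottom $U$ and left side $V$. Notice that, for $W\in F_A$,
\begin{equation}\label{E:transport}
   U^{[V]}=W \quad\Longleftrightarrow\quad U^{-1}VW\in F_B .
\end{equation}

\begin{proposition}\label{P:Garside}
If $\mathcal T$ is reversible, $\Gamma(\mathcal T)\times\mathbb Z^2$
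is a Garside group.
\end{proposition}

\begin{proof}
Given an oriented tree $T$, let $\widehat T$ be the set of pairs
$(v,k)$, with $v$ a vertex and $k\in\mathbb Z$. Write
$(v,k)\preccurlyeq(v',k')$ if $k'-k$ is at least the number of edges
traversed backwards by the geodesic from $v$ to $v'$. Choose an integer
function $\deg$ on the vertices which increases by $1$ along each
edge, and call $2k+\deg v$ the height of $(v,k)$. If $h$ and $h'$ are
the heights, the above condition reads $h'\geq h+d(v,v')$. So it
defines a partial order.

Take two incomparable pairs, with vertices $v_1,v_2$ and heights
$h_1,h_2$. The functions $h_i+d(v_i,\cdot)$ have the same parity, so
they take a common value $h_0$ at some vertex $v_0$ of the geodesic
$[v_1,v_2]$. As $T$ is a tree, their maximum is $h_0+d(v_0,\cdot)$.
Hence the pair with vertex $v_0$ and height $h_0$ is the least upper
bound. Lower bounds are treated symmetrically, so $\widehat T$ is a
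lattice.

By Theorem~\ref{T:trees}, the group $\Gamma(\mathcal T)\times\mathbb
Z^2$ acts simply transitively on the lattice $\widehat
T_A\times\widehat T_B$, preserving the order. This gives it a
left-invariant lattice order. Let $\Delta$ be the central element
$(1,1)\in\mathbb Z^2$. The interval $[1,\Delta]$ has
$(2|A|+2)(2|B|+2)$ elements, among which are the letters and the two
standard generators of $\mathbb Z^2$. Finally, the sum of the two
heights is strictly increasing, which bounds the length of chains.
\end{proof}

In this structure the letters are atoms. A nonempty positive word in
$A$, or in $B$, is in left and right normal form as written, and it is
rigid on both sides. So $\mathcal T$ prescribes the squares that occur
in the transports between such elements.

We will build reversible sets from simpler ones in four ways.

\begin{lemma}\label{L:operations}
The following operations produce reversible sets.
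\begin{enumerate}
\item {\bf Unions.} Partition $A\times B$ into subsets of the form
$A'\times B'$, choose a reversible set on each pair of alphabets
$(A',B')$, and take the union.
\item {\bf Blocks.} Given a reversible set and an integer $\ell$, take
as letters the positive horizontal and vertical words of length at
most $\ell$, including an empty word of each kind. Take as tiles the
tiled rectangles, possibly degenerate, having such sides.
\item {\bf Layers.} Take the cartesian product of several reversible
sets.
\item {\bf Registers.} Let $R,R'$ be finite abelian groups. Assign to
each tile of a reversible set either a map $\phi:R\to R'$ or a map
$\psi:R'\to R$, not necessarily additive. Use the alphabets $A\times
R$ and $B\times R'$. For all $Y\in R$ and $Z\in R'$, decorate the
bottom, left, top and right sides of the tile with $(Y,Z,Y,Z+\phi(Y))$
in the first case, and with $(Y,Z,Y+\psi(Z),Z)$ in the second.
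\end{enumerate}
\end{lemma}

\begin{proof}
The first and third claims are clear. The second holds because two
adjacent sides determine a tiled rectangle. In the fourth, two
adjacent sides determine the underlying tile. One of these sides shows
the register which does not change. This gives the amount added to the
other register, so either value of the latter determines the opposite
one.
\end{proof}

The single tile $ab=ba$ is a reversible set on $(\{a\},\{b\})$. When
forming a union, we will understand that this tile is used for every
pair $(a,b)$ which is not otherwise covered.

\section{Transport can run a Turing machine}\label{S:machine}

\subsection{Drawing a diagonal}

Let $\mathcal C$ be the set of nine tiles
$$
   (a_y,\;b_z,\;a_{y+z},\;b_{z-y}),\qquad y,z\in\mathbb F_3 .
$$
It is reversible, since $2$ is invertible in $\mathbb F_3$. Linear
tiles of this kind are known from the study of lamplighter
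groups~\cite{BDR}. Consider the tiling of the plane whose horizontal
axis is labeled $a_1$ everywhere, and whose vertical axis is labeled
$b_0$ everywhere. Let $D(i,j)\in\mathbb F_3$ be the index of the label
on the edge from $(i,j)$ to $(i+1,j)$. The first statement below is
the well known fact that the Delannoy numbers modulo $3$ form a
Sierpi\'nski carpet.

\begin{lemma}\label{L:carpet}
The function $D$ has the following properties.
\begin{enumerate}
\item For $i,j\geq0$, one has $D(i,j)=0$ if and only if the ternary
expansions of $i$ and $j$ have a digit $1$ in the same position.
\item For $j>0$, the least $i\geq 0$ such that $D(i,j)\neq1$ is the
greatest power of $3$ dividing $j$.
\item $D(-1,j)=(-1)^j$ for every $j\in\mathbb Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $i\geq0$, the tiles give $D(i,j+1)=D(i,j)-\sum_{0\leq
i'<i}D(i',j)$. Hence, in $\mathbb F_3[[x]]$,
$$
  \sum_{i\geq0}D(i,j)x^i=\frac1{1-x}\left(\frac{1+x}{1-x}\right)^j .
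$$
If $j=3^kj'$ with $j'$ prime to $3$, the last factor is
$1+2j'x^{3^k}+\cdots$. This shows the second claim.

Summing over $j\geq0$, we get $\sum D(i,j)x^iy^j=1/Q$, where
$Q=1-x-y-xy$. Since $Q^3=Q(x^3,y^3)$, one has
$1/Q=\prod_{k\geq0}Q(x^{3^k},y^{3^k})^2$. Moreover,
$$
  Q^2=1+x+x^2+y+y^2+2x^2y+2xy^2+x^2y^2 .
$$
So $D(i,j)$ is the product of the coefficients of $x^{i_k}y^{j_k}$ in
$Q^2$, where $i_k,j_k$ are the ternary digits of $i,j$. The only
coefficient which vanishes is that of $xy$, and the first claim
follows.

Finally, a tile with right side $b_0$ has $z=y$, so its top is
$a_{-y}$. This gives the third claim.
\end{proof}

The carpet contains some segments of slope $1$. We will isolate one of
them by sliding the carpet along it, and intersecting eight of the
resulting copies.

\begin{proposition}\label{P:diagonal}
Let $c$ be a positive integer such that $8c+1$ is a power of $3$, and
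let $i,j$ be integers with $0\leq i,j\leq c/27$. Then $i=j$ if and
only if
$$
   D\big(27i+mc,\;27j+(m+4)c\big)\neq0 \qquad\mbox{for } m=0,\ldots,7 .
$$
\end{proposition}

\begin{proof}
Write $8c+1=3^n$, $\,x_m=27i+mc$ and $y_m=27j+(m+4)c$. Then $0\leq
x_m<3^n$, so only the digits in positions $k<n$ matter in
Lemma~\ref{L:carpet}. For such a $k$, put $P=3^k$. The $k$-th digit of
a number is $1$ precisely when its residue modulo $3P$ lies in
$I=[P,2P-1]$. Also, $4c=(3^n-1)/2\equiv(3P-1)/2 \pmod{3P}$.

Suppose that $i=j$. Then $y_m-x_m\equiv(3P-1)/2$, which lies in
$[P,2P]$. No such residue is a difference of two elements of $I$.
Since this holds for every $k<n$, we obtain $D(x_m,y_m)\neq0$ for
every $m$.

Now suppose that $i\neq j$, and let $P=3^k$ be the greatest power of
$3$ dividing $27(j-i)$. Then $27\leq P\leq c$, so $k<n$. Modulo $3P$,
the difference $y_m-x_m$ is $(3P-1)/2\pm P$. That is, it equals either
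$(P-1)/2$ or $-(P+1)/2$, independently of $m$. Hence there is a set
$J$ of $(P-1)/2$ consecutive residues such that $x_m\in J$ implies
$x_m,y_m\in I$. It remains to find some $m$ with $x_m\in J$.

For $l\in\mathbb Z$, let $m_l\in\{0,\ldots,7\}$ be the residue of
$3Pl$ modulo $8$, and let $q_l=(3Pl-m_l)/8$. Since
$8c\equiv-1\pmod{3P}$, one has $q_l\equiv m_lc\pmod{3P}$. The integers
$q_l$ form an increasing sequence, and
$$
   q_{l+1}-q_l\leq\frac{3P+7}8\leq\frac{P-1}2
$$
because $P\geq27$. Therefore the residue of some $27i+q_l$ lies in
$J$, and we can take $m=m_l$.
\end{proof}

\subsection{Computing between diagonals}

Fix a recursively enumerable set $E\subset\mathbb N$. Choose a
deterministic Turing machine with a tape infinite to the right, whose
head never tries to leave the tape, and which halts on input $\nu$ if
and only if $\nu\in E$. It starts on the first cell, in a non-halting
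state, and the next $\nu$ cells contain a symbol $\ast$.

Let $\Omega$ consist of the tape symbols, the pairs (state, tape
symbol), and a separator $\#$. A {\bf halting symbol} is a pair whose
state is a halting state. We denote by $\triangleright$ the initial
content of the first cell. We identify $\Omega$ with a cyclic group,
in such a way that the blank symbol is $0$.

There is a map $f:\Omega^3\to\Omega$ giving the next content of a
cell from the contents of its left neighbor, itself and its right
neighbor. We set $f(Y,\#,Y')=\#$, so that a head which moves onto a
separator disappears, after which the tape does not change. For
$L\geq\nu+2$, define a sequence by
\begin{equation}\label{E:history}
  X_0X_1\cdots X_L=0\;\#\;{\triangleright}\;{\ast}^{\nu}\;0^{L-\nu-2},
  \qquad X_{j+L+1}=f(X_j,X_{j+1},X_{j+2})\quad(j\geq0).
\end{equation}
After $X_0$, this lists the successive configurations of the machine
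on a tape with $L-1$ cells, each one preceded by $\#$. Hence $\nu\in
E$ if and only if, for some $L$, the sequence contains a halting
symbol.

We will store $X_i$ in the $i$-th column of a rectangle. The $j$-th
row will read three columns and write on a fourth one, as it crosses
four parallel diagonals.

\begin{proposition}\label{P:machine}
There is a reversible set $\mathcal M$, with distinguished horizontal
letters $\alpha$ and $\mu_Y$ $(Y\in\Omega)$, distinguished vertical
letters $\beta,\gamma,\lambda,\eta$, and a set $\mathcal H$ of
horizontal letters, satisfying the following. One has $\nu\in E$ if
and only if there are integers $c,c',L,M,N$ such that:
\begin{enumerate}
\item $M\geq\nu+3$, \ $27M\leq c$, \ $L\geq\nu+2$, \ $N\geq0$ \ and \
$27(N+L)\leq c'$.
\item The numbers $8c+1$ and $8c'+1$ are the same power of $3$.
\item The last letter of $U^{[V]}$ belongs to $\mathcal H$, where
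$$
  U=\alpha^c\,\mu_0\,\mu_\#\,\mu_\triangleright\,\mu_\ast^{\nu}\,\mu_0^{M-\nu-2},
  \qquad V=\beta^{c'}\gamma\,\lambda^{L-2}\,\eta^N .
$$
\end{enumerate}
\end{proposition}

\begin{proof}
Take blocks of length at most $81$ in $\mathcal C$, and then $32$
layers of the resulting set, indexed by the pairs $(m,d)$ with $0\leq
m\leq7$ and $0\leq d\leq3$. We say that a tile has {\bf type $d$} if
all its $32$ layers are $27\times27$ squares, and in none of the
layers $(0,d),\ldots,(7,d)$ does the bottom word begin with $a_0$.

Now add registers $Y\in\Omega$ to the horizontal letters and
$Z=(Z_0,Z_1,Z_2)\in\Omega^3$ to the vertical ones. A tile whose only
type is $d\leq2$ adds $Y$ to $Z_d$. A tile whose only type is $3$ adds
$f(Z_0,Z_1,Z_2)$ to $Y$. The other tiles do not change the registers.
By Lemma~\ref{L:operations}, this defines a reversible set $\mathcal
M$. Let $\mathcal H$ be the set of horizontal letters whose register
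is a halting symbol.

The distinguished letters have the following words in the layer
$(m,d)$:
$$
\begin{array}{c|c|c|c|c|c}
 \alpha & \mu_Y & \beta & \gamma & \lambda & \eta\\ \hline
 \rule{0pt}{2.6ex} a_1^{m} & a_1^{27} & b_0^{m+4} & b_0^{27d} &
 b_0^{27}\mbox{ if } d=3,\mbox{ empty otherwise} & b_0^{27}
\end{array}
$$
The register of $\mu_Y$ is $Y$, and the other five letters have
register zero.

Assume that Conditions 1 and 2 hold, and tile the rectangle with
bottom $U$ and left side $V$. Number the columns of the letters
$\mu_Y$ by $i=0,\ldots,M$, and the rows of the letters $\eta$ by
$j=0,\ldots,N-1$. Lengths of words are preserved along rows and
columns, so only the tiles at these positions $(i,j)$ can have a type.
Each layer is a part of the tiling which defines $D$. In the layer
$(m,d)$, the lower left corner of the tile $(i,j)$ is the point
$$
   \big(27i+mc,\;27(j+o_d)+(m+4)c\big),\qquad\mbox{where }
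   (o_0,o_1,o_2,o_3)=(0,1,2,L+1).
$$
We have $i\leq M\leq c/27$ and $j+o_d\leq N+L\leq c/27$. By
Proposition~\ref{P:diagonal}, this tile has type $d$ if and only if
$i=j+o_d$. As $L\geq2$, no tile in the rectangle has two types.

We claim that, after crossing the rows $0,\ldots,j-1$, the register of
column $i$ is $X_i$ if $i\leq j+L$, and $0$ otherwise. For $j=0$ this
holds by the choice of $U$. Suppose that it holds for some $j<N$. If
$j+L+1>M$, row $j$ changes no column register, and there is nothing to
show. Otherwise, the register of row $j$ starts at zero, and it equals
$(X_j,X_{j+1},X_{j+2})$ after column $j+2$. In column $j+L+1$ the
register is then changed from $0$ to $X_{j+L+1}$,
by~(\ref{E:history}). No other column register changes, so the claim
follows.

Hence the last letter of $U^{[V]}$ has register $X_M$ if $M\leq N+L$,
and $0$ otherwise. If Condition 3 holds, $X_M$ is a halting symbol,
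and $\nu\in E$. Conversely, if $\nu\in E$, choose $L$ and $M$ such
that $X_M$ is a halting symbol. Then $M>L\geq\nu+2$, and the three
conditions hold for $N=M$ and $c=c'=(9^n-1)/8$, with $n$ big enough.
\end{proof}

\section{Exponential equations are undecidable}\label{S:undecidable}

We must now express the conditions of Proposition~\ref{P:machine} by
equations. The word $U^{[V]}$ contains the whole history of the
computation, so it cannot appear in them. To avoid this, we will
perform the transport, modify one letter, and then undo the transport.

Enlarge $\mathcal M$ to a set $\mathcal M'$ as follows. Add a marked
copy $\dot a$ of each horizontal letter $a$, with a tile $\dot
ab'=b\dot a'$ for each tile $ab'=ba'$. Add also two vertical letters
$z_0,z_1$, with tiles
$$
   \dot a\,z_1=z_0\,\dot a,\qquad \dot a\,z_0=z_1\,\dot a
   \qquad(a\in\mathcal H).
$$
By our convention on unions, $z_0$ and $z_1$ commute with all other
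horizontal letters.

\begin{lemma}\label{L:probe}
Let $U\neq1$ and $V$ be positive horizontal and vertical words in the
letters of $\mathcal M$, and let $\dot U$ be obtained by marking the
last letter of $U$. In the group of any reversible set containing
$\mathcal M'$, the last letter of $U^{[V]}$ belongs to $\mathcal H$ if
and only if
$$
   \dot U^{-1}\,Vz_0V^{-1}\,\dot U=U^{-1}\,Vz_1V^{-1}\,U .
$$
\end{lemma}

\begin{proof}
If $UV'=VU'$, then $\dot UV'=V\dot U'$. So the right hand side is
$V'U'^{-1}z_1U'V'^{-1}=V'z_1V'^{-1}$. The left hand side is $V'\dot
U'^{-1}z_0\dot U'V'^{-1}$, which equals $V'z_1V'^{-1}$ if the last
letter of $U'$ is in $\mathcal H$, and $V'z_0V'^{-1}$ otherwise. These
two elements are distinct by Theorem~\ref{T:trees}.
\end{proof}

Let $\mathcal C^t$ be a copy of $\mathcal C$ reflected in the
diagonal, so that horizontal and vertical letters are interchanged.
Form the union of $\mathcal M'$, $\mathcal C$ and $\mathcal C^t$, on
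disjoint alphabets, and let $A_0,B_0$ be its sets of letters. We make
one last enlargement:
\begin{itemize}
\item For each permutation $\pi$ of $A_0$, add a vertical letter
$\widehat\pi$, with tiles $a\,\widehat\pi=\widehat\pi\,\pi(a)$ for
$a\in A_0$. Symmetrically, add a horizontal letter for each
permutation of $B_0$.
\item Add horizontal letters $p_1,p_2$ commuting with all vertical
letters, and vertical letters $q_1,q_2$ commuting with all horizontal
letters.
\end{itemize}
The result is reversible by Lemma~\ref{L:operations}. We denote its
alphabets by $A,B$ and its group by $\Gamma$.

An element $UV\in F_AF_B$ commutes with $q_1$ and $q_2$ if and only if
$V$ does, that is, if and only if $V=1$. Hence, writing $C$ for
centralizers in $\Gamma$,
\begin{equation}\label{E:centralizers}
  F_A=C(q_1,q_2),\qquad F_B=C(p_1,p_2),\qquad
  \langle a\rangle=C(q_1,q_2,a),\qquad \langle b\rangle=C(p_1,p_2,b)
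\end{equation}
for all $a\in A$ and $b\in B$.

\begin{definition}
A {\bf separated system} is a finite system of equations $W=1$ in
$\Gamma$, with a parameter $\nu$ and with integer unknowns of two
kinds, called horizontal and vertical. Each $W$ is a product of
letters, inverses of letters, and powers of letters of $A_0\cup B_0$.
The exponent of a horizontal $[$vertical$]$ letter is an integral
affine function of $\nu$ and of the horizontal $[$vertical$]$
unknowns.
\end{definition}

\begin{proposition}\label{P:system}
There is a separated system which, for each $\nu\in\mathbb N$, has a
solution if and only if $\nu\in E$.
\end{proposition}

\begin{proof}
We express the three conditions of Proposition~\ref{P:machine}, taking
$c,M$ horizontal and $c',L,N$ vertical. By~(\ref{E:transport})
and~(\ref{E:centralizers}), a condition of the form $U^{[V]}=W$ is
equivalent to two equations, saying that $U^{-1}VW$ commutes with
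$p_1$ and $p_2$.

Let $i$ be an affine function of $\nu$ and of the horizontal unknowns,
and let $l$ be a new vertical unknown. We claim that $i\geq0$ if and
only if, for some $l$,
$$
   (a_1^i)^{[b_0^{2l+1}]}=a_1^i .
$$
The left hand side is the word read from $(0,2l+1)$ to $(i,2l+1)$ in
the tiling which defines $D$. If $i<0$, it is a reduced word beginning
with $a_2^{-1}$, by Lemma~\ref{L:carpet}(3), so the equality fails. If
$i\geq0$, it holds when $2l+1$ is a power of $3$ greater than $i$, by
Lemma~\ref{L:carpet}(2). Using $\mathcal C^t$, we can likewise express
an inequality in the vertical unknowns. Each inequality in Condition 1
involves unknowns of just one kind, so that condition is expressed.

Now put $i=8c+1$ and $j=8c'+1$, which are positive by Condition 1, and
impose
$$
   (a_1^{i+1})^{[b_0^{j}]}=a_1^i\,a_0 .
$$
By Lemma~\ref{L:carpet}, this implies that $i$ is the greatest power
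of $3$ dividing $j$, and it holds if $i=j$ is a power of $3$. The
reflected condition in $\mathcal C^t$ has the same properties with $i$
and $j$ interchanged. Together, they are equivalent to Condition 2.

Finally, Condition 3 is expressed by Lemma~\ref{L:probe}. Notice that
$\dot U$ is obtained from $U$ by replacing $\mu_0^{M-\nu-2}$ with
$\mu_0^{M-\nu-3}\dot\mu_0$, so the equation has the required form.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:knapsack}.]
Let $W_1=\cdots=W_e=1$ be the system in Proposition~\ref{P:system},
with vector of unknowns $y\in\mathbb Z^h$. List all factors of
$W_1,\ldots,W_e$, in order, as $s_1^{x_1},\ldots,s_r^{x_r}$, where
each $s_i$ is a letter. Adding factors with exponent $0$, we can
assume that $r\geq2e$. The vector of exponents has the form
$$
   x=\bar u+\nu\bar v+y_1w_1+\cdots+y_hw_h,
$$
for some fixed $\bar u,\bar v,w_1,\ldots,w_h\in\mathbb Z^r$.

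The group $G=\Gamma^e\times\mathbb Z^r$ is a Garside group by
Proposition~\ref{P:Garside}. If the $i$-th factor belongs to $W_l$,
let $g_i\in G$ have $s_i$ in the $l$-th copy of $\Gamma$, the identity
in the other copies, and the $i$-th basis vector in $\mathbb Z^r$. Let
$g_{r+j}=(1,-w_j)$, $\,u=(1,\bar u)$ and $v=(1,\bar v)$. Then
$$
   g_1^{x_1}\cdots g_r^{x_r}\,g_{r+1}^{y_1}\cdots g_{r+h}^{y_h}=uv^\nu
$$
holds if and only if $x$ is related to $y$ as above and $y$ solves the
system. This shows the equivalence in the statement. For the last
claim, take $E$ non-recursive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:diophantine}.]
Take $E$ non-recursive, and fix $\nu$ and a letter $a\in A_0$. For
each horizontal unknown $i$ in Proposition~\ref{P:system}, introduce
an unknown $\xi\in\Gamma$ which is required to commute with $q_1$,
$q_2$ and $a$. By~(\ref{E:centralizers}), this says exactly that
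$\xi=a^i$ for some integer $i$. For any other letter $\pi(a)\in A_0$
one then has $\pi(a)^i=\widehat\pi^{-1}\xi\,\widehat\pi$. We treat the
vertical unknowns symmetrically.

Since the system is separated, each of its factors is now a word in
the new unknowns and the letters. We have thus computed from $\nu$ a
system of equations which has a solution in $\Gamma$ if and only if
$\nu\in E$. The same is true in $\Gamma\times\mathbb Z^2$, as this
group retracts onto $\Gamma$. The remaining claims are given by
Theorem~\ref{T:trees} and Proposition~\ref{P:Garside}.
\end{proof}

\section{Knapsack is decidable in braid groups}\label{S:braids}

\subsection{The Krammer representation}

An Artin-Tits group of spherical type embeds explicitly in a direct
product of Artin-Tits groups of types $A$, $D$ and $E$~\cite{Crisp}.
Finite unions of cosets in $\mathbb Z^k$ are effectively closed under
intersection. So, in order to show Theorem~\ref{T:braids}, we can
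assume that $G$ is irreducible of one of these three types.

Let $\sigma_i$ be the standard generators of $G$, let $W$ be its
Coxeter group, and let $s_i$ and $\alpha_i$ be the simple reflections
and the simple roots. We will use the following extension of Krammer's
theorem on braid groups~\cite{Krammer}.

\begin{theorem}{\rm \cite{CW}}\label{T:CW}
There is a faithful representation $\rho$ of $G$ on the free $\mathbb
Z[r^{\pm1},t^{\pm1}]$-module with a basis $\{e_\beta\}$ indexed by
the positive roots. At $r=1$, the generator $\sigma_i$ sends
$e_{\alpha_i}$ to $te_{\alpha_i}$, and $e_\beta$ to $e_{s_i\beta}$ for
$\beta\neq\alpha_i$.
\end{theorem}

For braid groups, the next lemma is a consequence of Budney's theorem
that $\rho$ is unitary for suitable parameters~\cite{Budney}. To cover
all types we use a result of Marin~\cite{Marin}. Replace $r$ and $t$
by suitable algebraically independent exponentials of a formal
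variable $\varepsilon$, and multiply the generators by an exponential
of $\varepsilon$. Marin shows that $\rho$ then becomes isomorphic,
over $\mathbb C((\varepsilon))$, to the monodromy of a $W$-equivariant
flat connection $d-\varepsilon\omega$ on the complement of the
reflecting hyperplanes. Moreover, $\omega$ is self-adjoint for a
nondegenerate $W$-invariant symmetric bilinear form.

\begin{lemma}\label{L:semisimple}
For every $g\in G$, the matrix $\rho(g)$ is diagonalizable over the
algebraic closure of $\mathbb Q(r,t)$.
\end{lemma}

\begin{proof}
Let a bar denote the involution which inverts $r$ and $t$. Marin's
bilinear form is a flat pairing between $d-\varepsilon\omega$ and
$d+\varepsilon\omega$, so their monodromies are dual to each other.
The substitution $\varepsilon\mapsto-\varepsilon$ inverts every
exponential. Hence the linear system
$$
   \overline{\rho(\sigma_i)}^{\,T}H\,\rho(\sigma_i)=H\qquad\mbox{for all } i
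$$
has a nonzero solution $H$ over $\mathbb C((\varepsilon))$, and
therefore also over $\mathbb Z[r^{\pm1},t^{\pm1}]$. Dividing $H$ by a
power of $r-1$, we can assume that $H(1,t_0)\neq0$ for some
$t_0\neq\pm1$ of modulus one.

At $(1,t_0)$ the matrices of $\rho$ are unitary, by
Theorem~\ref{T:CW}, so they commute with $H(1,t_0)$. At this point
$\sigma_i^2$ multiplies $e_{\alpha_i}$ by $t_0^2\neq1$ and fixes the
other basis vectors, and $G$ permutes the lines $\mathbb Ce_\beta$
transitively. It follows that $H(1,t_0)=\kappa I$ for some
$\kappa\neq0$.

If $|r|=|t|=1$ and $(r,t)$ is close to $(1,t_0)$, the Hermitian part
of $\kappa^{-1}H(r,t)$ is then an invariant positive definite form, so
$\rho(g)$ is diagonalizable at $(r,t)$. Since such $r$ and $t$ can be
chosen algebraically independent, the result follows.
\end{proof}

\subsection{Unit equations}

Let $F$ be a function field in one variable, of genus $\mathfrak g$,
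over an algebraically closed field of characteristic zero. If $S$ is a
finite set of places of $F$, an {\bf $S$-unit} is a nonzero function
having all its zeros and poles in $S$. We need the following weak form
of the inequality of Brownawell and Masser.

\begin{theorem}{\rm \cite{BMasser}}\label{T:BM}
Let $u_1,\ldots,u_m$ be $S$-units whose sum is zero, and such that no
proper nonempty subsum is zero. Then the order of each $u_j/u_{j'}$ at
each place has absolute value at most $m^2(|S|+2\mathfrak g)$.
\end{theorem}

This only determines the quotients $u_j/u_{j'}$ up to constant
factors. We will choose the function field in such a way that these
factors cannot vary.

\begin{proof}[Proof of Theorem~\ref{T:braids}.]
Let $K$ be the algebraic closure of $\mathbb Q(\theta)$, where
$\theta$ is an indeterminate. Embed $\mathbb Q(r,t)$ in $K(h)$ by
$$
    r=1+h,\qquad t=1+\theta h .
$$
The matrices of $\rho$ are regular at $h=0$, where they become
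permutation matrices. So there is a computable $e\geq1$ such that the
$e$-th power of each of them is the identity at $h=0$.

It suffices to treat separately each class of $x$ modulo $e$. Write
$x_i=ex_i'+x_i''$ with $x_i''$ fixed, and move the factors
$g_i^{x_i''}$ to the right. We obtain an equation of the
form~(\ref{E:knapsack}) in the unknowns $x_i'$, whose bases are
conjugates of the elements $g_i^e$. Hence we can assume that each
$\rho(g_i)$ is the identity at $h=0$.

Let $F$ be the extension of $K(h)$ generated by the eigenvalues of
$\rho(g_1),\ldots,\rho(g_k)$, and let $\Lambda\subset F^*$ be the
group that they generate. At a place over $h=0$, all these eigenvalues
take the value $1$. So the only constant in $\Lambda$ is $1$, and {\it
an element of $\Lambda$ is determined by its divisor}.

By Lemma~\ref{L:semisimple}, one has $\rho(g_i)^{x_i}=\sum_\lambda
\lambda^{x_i}P_{i,\lambda}$, where the $P_{i,\lambda}$ are the
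projections onto the eigenspaces. As $\rho$ is faithful,
(\ref{E:knapsack}) is equivalent to finitely many equations, one for
each matrix entry, of the form
\begin{equation}\label{E:units}
   u_1(x)+\cdots+u_m(x)=0,\qquad u_j(x)=c_j\,\chi_j(x).
\end{equation}
Here $c_j\in F^*$, and $\chi_j:\mathbb Z^k\to\Lambda$ is a
homomorphism. It is enough to describe the solutions of one such
equation.

Let $S$ be the set of zeros and poles of the $c_j$ and of the
eigenvalues. A {\bf pattern} consists of a partition of
$\{1,\ldots,m\}$ together with, for each pair $j,j'$ in the same part,
a divisor $\mathfrak d_{jj'}$ supported on $S$ whose coefficients have
absolute value at most $m^2(|S|+2\mathfrak g)$. There are finitely
many patterns. For each of them, the conditions
$$
   \mbox{\rm div}\big(u_j(x)/u_{j'}(x)\big)=\mathfrak d_{jj'}
$$
are linear equations in $x$ with integer coefficients, so they define
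either the empty set or a coset in $\mathbb Z^k$. On this coset, the
element $\chi_j(x)/\chi_{j'}(x)\in\Lambda$ has a fixed divisor, hence
it does not depend on $x$. Therefore the sum of the $u_j(x)$ over a
given part vanishes either on the whole coset or nowhere on it. We
keep those cosets on which the sums over all parts vanish.

Every point of these cosets solves~(\ref{E:units}). Conversely, given
a solution, split the sum into minimal vanishing subsums. By
Theorem~\ref{T:BM} this determines a pattern, whose coset contains the
solution and has been kept. So the solution set is a finite union of
cosets.

All these steps are effective. One can factor polynomials over $K$,
and the field $F$, its genus and the divisors of given functions are
computed by the classical algorithms for algebraic curves. The cosets
are found by integer linear algebra, and it suffices to test one point
in each. Finally, integer linear programming decides whether a coset
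meets $\mathbb N^k$.
\end{proof}

We remark that the number of terms in~(\ref{E:units}) can grow
exponentially with $k$, and we do not claim that this algorithm is
efficient. The exact complexity of the knapsack problem in $B_n$ is
not determined here.

\end{document}
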